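\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathbf d_1}
\newcommand{\DD}{\mathbf D}
\newcommand{\inte}{\int_{\T^d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Long-time behavior of mean field games with a common noise]{A short proof of the long-time behavior of mean field games with a common noise}
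\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cardaliaguet, Maillet and Yan proved that monotone mean field games with a common noise stay exponentially close to a stationary random regime, and that the solution of the master equation converges, after subtraction of a linear term, to a corrector. We derive both results, under the same assumptions, from one stability estimate. This estimate measures value functions in the Lipschitz seminorm and distributions in the Wasserstein distance. It is obtained by multiplying the Lasry--Lions identity by an exponential weight. No linearized system, vanishing discount limit, compactness argument or ergodic theorem is needed. The proof also gives an exponential rate for the convergence of the master equation.
\end{abstract}

\tableofcontents

\section{Introduction}

Mean field games (MFG), introduced in \cite{LL,HMC}, describe equilibria in a continuum of small agents. Suppose that the agents move on the torus $\T^d$, each driven by a private Brownian motion and all by a common Brownian motion $W$ with intensity $\sigma>0$. An equilibrium on $[t_0,T]$ then solves
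\begin{equation}\label{mfg}
\left\{\begin{aligned}
du_t&=\bigl(-(1+\sigma)\Delta u_t+\tfrac12|Du_t|^2-f(x,m_t)-2\sigma\dive v_t\bigr)dt+\sqrt{2\sigma}\,v_t\cdot dW_t,\\
dm_t&=\bigl((1+\sigma)\Delta m_t+\dive(m_tDu_t)\bigr)dt-\sqrt{2\sigma}\,Dm_t\cdot dW_t,
\end{aligned}\right.
\end{equation}
together with
\begin{equation}\label{bc}
m_{t_0}=m_0,\qquad u_T=g(\cdot,m_T).
\end{equation}
Here $u$ is the value function of one agent, $m$ is the distribution of the population given $W$, and the unknown $v$ keeps $u$ adapted. The costs $f$ and $g$ are monotone. One has $u_t=U(t-T,\cdot,m_t)$, where $U$ solves the master equation
\begin{equation}\label{master}
-\partial_tU+\mathcal M[U]=f\quad\text{in }(-\infty,0)\times\T^d\times\cP(\T^d),\qquad U(0,\cdot,\cdot)=g,
\end{equation}
with
\begin{align*}
\mathcal M[U]={}&-(1+\sigma)\Delta_xU+\tfrac12|D_xU|^2-\sigma\inte\inte\operatorname{Tr}D^2_{mm}U\,m(dy)m(dz)\\
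&+\inte\bigl(D_mU\cdot D_xU(t,y,m)-(1+\sigma)\dive_yD_mU-2\sigma\dive_xD_mU\bigr)m(dy).
\end{align*}

Without common noise, the behavior for large $T$ is well understood. The exponential turnpike property was established in \cite{CLLP} and the convergence of the master equation in \cite{CP}. Later works treat mildly non-monotone couplings \cite{CiP}, weak interactions in the whole space \cite{CCDE}, displacement monotone data \cite{CiM} and fractional diffusions \cite{EJP}. With a common noise, the problem was solved by Cardaliaguet, Maillet and Yan \cite{CMY}; see also \cite{BJ} for linear-quadratic mean field control. We know of no other proof of the results of \cite{CMY}. The purpose of this paper is to give a much shorter one.

\medskip
Let us describe the results. There are a stationary process $(\bar V,\bar\mu)$ and a deterministic constant $\bar\lambda$ such that every solution of \eqref{mfg} whose terminal value is bounded in $C^2$ satisfies
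\[
\E\bigl[\|Du_t-\bar V_t\|_\infty+\dd(m_t,\bar\mu_t)\bigr]\le C\bigl(e^{-\omega(t-t_0)}+e^{-\omega(T-t)}\bigr),\qquad
\E\|u_t-\bar\lambda(T-t)\|_\infty^2\le C.
\]
Away from the endpoints, $\dd$ can be replaced by the $C^1$ distance. This is Theorem~\ref{thm.main}, which contains the main theorem \cite[Theorem 3.9]{CMY}. Next, there is a map $\chi$ such that
\[
\sup_m\|U(-T,\cdot,m)-\bar\lambda T-\chi(\cdot,m)\|_{C^1}\le Ce^{-\omega T}
\]
(Theorem~\ref{thm.master}). Up to an additive constant, $\chi$ is the only weak solution of the ergodic master equation, and $\chi(\cdot,\bar\mu_t)$ is the stationary value function (Theorem~\ref{thm.ergodic}). Together with Corollary~\ref{cor.as}, this recovers \cite[Theorems 6.3, 6.6, 7.1 and Corollary 7.2]{CMY}, where the convergences come without a rate. We do not discuss the discounted system, which \cite{CMY} also studies and uses to construct $\chi$.

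\medskip
We turn to the method. As in \cite{CLLP,CP,CMY}, we compare two solutions through three relations: one for the backward equation, one for the forward equation, and the Lasry--Lions identity. In \cite{CMY} these relations are written in $L^2(\T^d)$. This requires upper and lower bounds on the densities, which fail near the initial time, and exponential decay is then extracted by an iteration. The regularity of $U$ in $m$ needs a separate and long analysis of the linearized system. We make three changes.

First, we measure $u^1-u^2$ in the Lipschitz seminorm and $m^1-m^2$ in the dual norm $\dd$. Both linear estimates then follow from one gradient bound, and the Lasry--Lions dissipation is exactly what controls the source of the forward equation. Densities play no role.

Second, we multiply the Lasry--Lions identity by $e^{-2\omega|t-\tau|}$. For small $\omega$ the error term is absorbed, and the decay follows in one step. The resulting estimate, Proposition~\ref{prop.key}, holds up to the endpoints and is linear in the boundary data. It therefore gives the turnpike property and also the Lipschitz continuity of $U$ in $m$, uniformly in time.

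Third, we compare equilibria with different horizons by matching their initial layers and their terminal layers. This shows directly that $U(-T,\cdot,\cdot)-\bar\lambda T$ is a Cauchy family.

Each of these devices has antecedents. The duality between oscillation or Lipschitz bounds and decay for the Fokker--Planck equation is developed in \cite{Por}. It is applied to turnpike estimates without common noise in \cite{CCDE,EJP}; the latter work, which combines it with monotonicity, is the closest to our first step. Exponential weights are classical in spectral theory \cite{CT} and were used for turnpike estimates in optimal control in \cite{GSS}. The splitting of a value function into two boundary layers appears in finite-dimensional control in \cite{EKPZ,ATZ}. For the deterministic MFG system, the linearized problem was already avoided in \cite{CiP}. Finally, the frame moving with $W$ comes from \cite{CDLL}, the semiconcavity bound from \cite{CLLP,CMY}, and the construction of $(\bar V,\bar\mu)$ on growing intervals from \cite{CMY}.

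\medskip
\emph{Organization of the paper.} Section~\ref{sec.not} fixes the setting. Section~\ref{sec.time} proves the stability estimate and the main theorem. Sections~\ref{sec.master} and~\ref{sec.ergodic} deal with the master equation and its ergodic version. The appendix proves the facts on linear equations that we use.

\section{Notation and assumptions}\label{sec.not}

Let $(W_t)_{t\in\R}$ be the canonical two-sided Brownian motion in $\R^d$. The shifts $\theta_h:W\mapsto W_{h+\cdot}-W_h$ preserve its law. We write $\cF_{s,t}$ for the completed $\sigma$-field generated by the increments of $W$ in $[s,t]$, and we set $\cF_t=\bigvee_{s\le t}\cF_{s,t}$ and $\E_t=\E[\,\cdot\,|\cF_t]$. \emph{Adapted} refers to $(\cF_t)$. A random quantity is \emph{bounded} if it is bounded by a deterministic constant.

We denote by $C^a$ the H\"older spaces on $\T^d=\R^d/\Z^d$, by $\cP$ the set of probability measures on $\T^d$, and by $\la\xi,\rho\ra$ the integral of $\xi$ against a measure $\rho$. Recall that
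\[
\dd(m,m')=\sup\{\la\xi,m-m'\ra:\ \xi\in C^1,\ \|D\xi\|_\infty\le1\}.
\]
For random pairs $X=(p,m)$ and $X'=(p',m')$, each made of a continuous vector field and an element of $\cP$, we put
\[
\DD(X,X')=\bigl(\E\|p-p'\|_\infty^2\bigr)^{1/2}+\bigl(\E\,\dd(m,m')^2\bigr)^{1/2},\qquad
\ell(X)=\inte\bigl(f(x,m)-\tfrac12|p(x)|^2\bigr)dx.
\]
The positive constants $C$ and $\omega$ may change from line to line. They never depend on $t_0$, $T$ or the initial measure.

\medskip
\textbf{Standing assumptions.} They are those of \cite{CMY}. For some integer $n\ge3$ and some $\eta\in(0,1)$:
\begin{itemize}
\item[\textbf{(Hf)}] $f$, $\frac{\delta f}{\delta m}$ and $\frac{\delta^2f}{\delta m^2}$ are bounded in $C^{n+\eta}$ in each space variable, uniformly in $m$, and the last one is Lipschitz in $m$ for this norm.
\item[\textbf{(Hg)}] The same holds for $g$, with $n+1$ in place of $n$.
\item[\textbf{(Hm)}] $f$ and $g$ are monotone, where $G$ is called monotone if $\la G(\cdot,m)-G(\cdot,m'),m-m'\ra\ge0$ for all $m,m'\in\cP$.
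\end{itemize}
In particular there is $K$ such that, for all $m,m'\in\cP$,
\begin{equation}\label{K}
\begin{gathered}
\|f(\cdot,m)\|_{C^3}+\|g(\cdot,m)\|_{C^2}\le K,\\
\|f(\cdot,m)-f(\cdot,m')\|_{C^1}+\|g(\cdot,m)-g(\cdot,m')\|_{C^1}\le K\dd(m,m').
\end{gathered}
\end{equation}
Our estimates use only \eqref{K} and (Hm). The remaining regularity serves for the finite horizon theory, which we now recall.

A \emph{classical solution} of \eqref{mfg} is an adapted triple $(u,m,v)$ with continuous paths in $C^4\times\cP\times[C^2]^d$, with $u$ and $v$ bounded in these spaces, which satisfies the first equation pointwise and the second in the sense of distributions. Like \cite{CMY}, we take the following from \cite[Theorem 2.4.5 and Corollary 2.4.7]{CDLL}.

\begin{quote}
Equation \eqref{master} has a unique classical solution $U$. For $t_0<T$ and $m_0\in\cP$, system \eqref{mfg}--\eqref{bc} has a unique classical solution. It is adapted to $(\cF_{t_0,t})_t$ and satisfies $u_t=U(t-T,\cdot,m_t)$.
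\end{quote}

We call this solution the \emph{equilibrium on $[t_0,T]$ started from $m_0$}. (In \cite{CDLL} the Hamiltonian is globally Lipschitz. One reduces to that case by modifying $\frac12|p|^2$ outside a large ball, since $\|Du_t\|_\infty\le\|D_xg\|_\infty+(T-t)\|D_xf\|_\infty$ for any Hamiltonian independent of $x$.) This statement gives no bound that is uniform in $T$.

\section{The time dependent problem}\label{sec.time}

\subsection{Solutions of the MFG system}
It is convenient to put the common noise into the heat kernel $\Gamma$ of $\T^d$. For $s\le t$, set
\[
P_{s,t}\xi(x)=(\Gamma_{t-s}*\xi)\bigl(x+\sqrt{2\sigma}(W_t-W_s)\bigr).
\]
These operators commute with derivatives, preserve $\inte\xi$, and satisfy $P_{s,r}P_{r,t}=P_{s,t}$. The usual heat kernel bounds give, for $0<t-s\le1$ and $a\ge0$,
\begin{equation}\label{heat}
\|DP_{s,t}\xi\|_\infty\le C(t-s)^{-1/2}\|\xi\|_\infty,\qquad
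\|DP_{s,t}\xi\|_{C^{a+4/5}}\le C_a(t-s)^{-9/10}\|\xi\|_{C^a}.
\end{equation}

Let $y$ and $k$ be adapted processes, continuous in time and bounded, with values in $C^1$ and $C^0$ respectively. We say that $y$ solves the backward equation with \emph{source} $k$ if
\begin{equation}\label{B}
y_s=\E_s\Bigl[P_{s,t}y_t+\int_s^tP_{s,r}k_r\,dr\Bigr]\qquad\text{for all }s\le t.
\end{equation}
A path of measures $\rho$ solves the forward equation with \emph{flux} $j$, a path of vector measures of bounded mass, if
\begin{equation}\label{F}
\la\xi,\rho_t\ra=\la P_{s,t}\xi,\rho_s\ra-\int_s^t\la DP_{r,t}\xi,j_r\ra\,dr\qquad\text{for all }s\le t\text{ and }\xi\in C^1.
\end{equation}

\begin{defn}\label{def.sol}
A \emph{solution} of \eqref{mfg} on $[t_0,T]$ is an adapted pair $(u,m)$ with continuous paths in $C^1\times\cP$, with $u$ bounded in $C^1$, such that $u$ solves \eqref{B} with source $f(\cdot,m)-\frac12|Du|^2$ and, a.s., $m$ solves \eqref{F} with flux $mDu$. We then write $X_t=(Du_t,m_t)$.
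\end{defn}

By Lemma~\ref{lem.mild}, the classical solutions, and also the weak solutions of \cite{CMY}, are solutions in this sense. By dominated convergence, a bounded, a.s.\ uniform limit of solutions in $C^1\times\cP$ is a solution. Integrating \eqref{B} in $x$ gives
\begin{equation}\label{mean}
\inte u_s=\E_s\Bigl[\inte u_t+\int_s^t\ell(X_r)\,dr\Bigr].
\end{equation}
Note also that $(\E|\ell(X)-\ell(X')|^2)^{1/2}\le(K+R)\,\DD(X,X')$ when $|p|,|p'|\le R$.

\subsection{Long-time average of the solutions}
Here is the main result.

\begin{thm}\label{thm.main}
There is an adapted process $\bar X=(\bar V,\bar\mu)$ on $\R$, with continuous paths in $[C^2]^d\times\cP$, such that $\bar V_t$ is a gradient,
\begin{equation}\label{barX}
\bar X_{t+h}=\bar X_t\circ\theta_h,\qquad\|\bar V_t\|_{C^3}+\|\bar\mu_t\|_{C^2}\le C,\qquad C^{-1}\le\bar\mu_t\le C,
\end{equation}
and the following holds with $\bar\lambda=\E\,\ell(\bar X_0)$. For each $K_0$ there are $C,\omega>0$, depending only on $d$, $K$ and $K_0$, such that every classical solution of \eqref{mfg} on $[t_0,T]$ with $\|u_T\|_{C^2}\le K_0$ a.s.\ satisfies
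\begin{align}
\DD(X_t,\bar X_t)&\le C\bigl(e^{-\omega(t-t_0)}+e^{-\omega(T-t)}\bigr)&&\text{for }t\in[t_0,T],\label{tp}\\
\E\|m_t-\bar\mu_t\|_{C^1}&\le C\bigl(e^{-\omega(t-t_0)}+e^{-\omega(T-t)}\bigr)&&\text{for }t\in[t_0+2,T-1],\label{tpC1}\\
\E\|u_t-\bar\lambda(T-t)\|_\infty^2&\le C&&\text{for }t\in[t_0,T].\label{avg}
\end{align}
In particular, for fixed $t$, $u_t/T\to\bar\lambda$ in $L^2(\Omega;C^0)$ as $T\to\infty$.
\end{thm}

The initial measure is arbitrary and may be random. The proof occupies the rest of this section. We begin with a priori bounds. Only the first one is needed for \eqref{tp} and \eqref{avg}.

\begin{lem}\label{lem.bounds}
\textup{(i)} A classical solution with $\|u_T\|_{C^2}\le K_0$ satisfies $|Du|\le\sqrt d\,(K_0+K+1)$.

\textup{(ii)} If a solution satisfies $|Du|\le R$, then there is $C=C(d,K,R)$ such that, a.s., $\|Du_t\|_{C^{16/5}}\le C$ on $[t_0,T-1]$, while $C^{-1}\le m_t\le C$ and $\|m_t\|_{C^{12/5}}\le C$ on $[t_0+2,T-1]$.
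\end{lem}

\begin{proof}
(i) Differentiate \eqref{B} twice in $x_i$. By Lemma~\ref{lem.mild}(iii), $y_t=e^{-t}\partial_{ii}u_t$ solves \eqref{B} with source $h-Du\cdot Dy$, where
\[
h_t=e^{-t}\bigl(\partial_{ii}f(\cdot,m_t)+\partial_{ii}u_t-|D\partial_iu_t|^2\bigr)\le e^{-t}(K+\tfrac14).
\]
The representation \eqref{rep} and the maximum principle give $y_t\le e^{-T}K_0+e^{-t}(K+\frac14)$, so $\partial_{ii}u\le K_0+K+1$. As a function of $x_i$, $\partial_iu$ is $1$-periodic with mean zero. Hence $|\partial_iu|\le K_0+K+1$.

(ii) If $Du$ is bounded in $C^a$ on $[s,s+\frac14]$, with $a\le3$, then so is the source of $u$. By \eqref{B} and \eqref{heat}, $Du_s$ is then bounded in $C^{a+4/5}$. Four such steps, starting from $a=0$, give the first claim.

Let $Q$ be the propagator of Lemma~\ref{lem.Q} with drift $Du$. By \eqref{dual}, $\la\xi,m_t\ra=\la Q_{t-1,t}\xi,m_{t-1}\ra$, so \eqref{aronson} yields $C^{-1}\le m_t\le C$ for $t\ge t_0+1$. Finally, \eqref{F} reads
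\[
m_t=P_{s,t}^*m_s+\int_s^t\dive P_{r,t}^*(m_rDu_r)\,dr,
\]
and the adjoint $P^*$ also satisfies \eqref{heat}. Three steps of length $\frac13$ lead from $L^\infty$ to $C^{12/5}$.
\end{proof}

All the long-time information is in the next statement.

\begin{prop}\label{prop.key}
Let $(u^1,m^1)$ and $(u^2,m^2)$ be solutions on $[t_0,T]$ with $|Du^i|\le R$. Set
\[
\alpha(t)^2=\E\|Du^1_t-Du^2_t\|_\infty^2,\qquad\gamma(t)^2=\E\,\dd(m^1_t,m^2_t)^2.
\]
\textup{(a)} There are $C,\omega>0$, depending only on $d,K,R$, such that
\[
\alpha(t)+\gamma(t)\le C\bigl(e^{-\omega(t-t_0)}\gamma(t_0)+e^{-\omega(T-t)}\alpha(T)\bigr)\qquad\text{on }[t_0,T].
\]
\textup{(b)} Assume that $u^i_T=G(\cdot,m^i_T)$ for $i=1,2$, where $G$ is monotone and $D_xG$ is $L$-Lipschitz in $m$. Then, with constants depending also on $L$,
\[
\alpha(t)+\gamma(t)\le Ce^{-\omega(t-t_0)}\gamma(t_0)\qquad\text{on }[t_0,T].
\]
\end{prop}

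\begin{proof}
\textbf{Step 1: three relations.} Put
\begin{gather*}
w=u^1-u^2,\qquad\rho=m^1-m^2,\qquad h=f(\cdot,m^1)-f(\cdot,m^2),\\
b=\tfrac12(Du^1+Du^2),\qquad m^*=\tfrac12(m^1+m^2).
\end{gather*}
Then $w$ solves \eqref{B} with source $h-b\cdot Dw$, and $\rho$ solves \eqref{F} with flux $b\rho+m^*Dw$. Let $Q$ be the propagator with drift $b$. By Lemma~\ref{lem.Q},
\[
\|DQ_{s,t}\xi\|_\infty\le Ce^{-\nu(t-s)}\|D\xi\|_\infty
\]
for some $\nu=\nu(d,R)>0$. We insert this bound in the representation \eqref{rep} of $w$, using \eqref{K}, and in its dual form \eqref{d1}. For $s\le t$ we obtain
\begin{align}
\|Dw_s\|_\infty&\le C\,\E_s\Bigl[e^{-\nu(t-s)}\|Dw_t\|_\infty+\int_s^te^{-\nu(r-s)}\dd(m^1_r,m^2_r)\,dr\Bigr],\label{back}\\
\dd(m^1_t,m^2_t)&\le Ce^{-\nu(t-s)}\dd(m^1_s,m^2_s)+C\int_s^te^{-\nu(t-r)}\la|Dw_r|,m^*_r\ra\,dr.\label{forw}
\end{align}
Define
\[
\beta(t)^2=\E\la|Dw_t|^2,m^*_t\ra,\qquad\phi(t)=\E\la w_t,\rho_t\ra.
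\]
Since $m^*_r$ is a probability measure, the $L^2(\Omega)$ norm of $\la|Dw_r|,m^*_r\ra$ is at most $\beta(r)$. The Lasry--Lions identity \eqref{LL} reads $-\phi'=\beta^2+\E\la h,\rho\ra$. By (Hm) and the definition of $\dd$,
\begin{equation}\label{energy}
\beta^2\le-\phi',\qquad|\phi|\le\alpha\gamma.
\end{equation}

\textbf{Step 2: the weight.} Fix $\tau\in[t_0,T]$ and $\omega\in(0,\nu/2]$. Set $\vartheta(t)=e^{-\omega|t-\tau|}$ and $(\tilde\alpha,\tilde\beta,\tilde\gamma)=\vartheta\,(\alpha,\beta,\gamma)$. In this step $C$ does not depend on $\tau$ or $\omega$. Take $L^2(\Omega)$ norms in \eqref{back} and \eqref{forw}. Since $\vartheta(t)\le e^{\nu|t-r|/2}\vartheta(r)$, we get
\begin{align*}
\tilde\gamma(t)&\le Ce^{-\nu(t-t_0)/2}\tilde\gamma(t_0)+C\int_{t_0}^te^{-\nu(t-r)/2}\tilde\beta(r)\,dr,\\
\tilde\alpha(t)&\le Ce^{-\nu(T-t)/2}\tilde\alpha(T)+C\int_t^Te^{-\nu(r-t)/2}\tilde\gamma(r)\,dr.
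\end{align*}
Let $\|\cdot\|_*$ be the sum of the $L^2$ norm and the supremum norm on $[t_0,T]$, and let $Y=\|\tilde\beta\|_{L^2(t_0,T)}$, which is finite. Young's convolution inequality gives
\[
\|\tilde\gamma\|_*\le C(\tilde\gamma(t_0)+Y),\qquad\|\tilde\alpha\|_*\le C(\tilde\alpha(T)+\|\tilde\gamma\|_*).
\]
Set $N=\tilde\gamma(t_0)+\tilde\alpha(T)$ in case (a). Set $N=\tilde\gamma(t_0)$ in case (b), where $\tilde\alpha(T)\le L\tilde\gamma(T)$. In both cases,
\begin{equation}\label{star}
\|\tilde\alpha\|_*+\|\tilde\gamma\|_*\le C(N+Y).
\end{equation}
Now multiply the first inequality of \eqref{energy} by $\vartheta^2$ and integrate by parts:
\[
Y^2\le(\vartheta^2\phi)(t_0)-(\vartheta^2\phi)(T)+2\omega\int_{t_0}^T\tilde\alpha\tilde\gamma\,dt.
\]
The first term is at most $\tilde\alpha(t_0)\tilde\gamma(t_0)$. The second is at most $\tilde\alpha(T)\tilde\gamma(T)$ in case (a), and it is nonpositive in case (b) because $G$ is monotone. Thus, by \eqref{star},
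\[
Y^2\le C_1N(N+Y)+C_1\omega(N+Y)^2,
\]
with $C_1$ independent of $\omega$. Choose $\omega=\min\{\nu/2,1/(4C_1)\}$. The last term is then at most $\frac12(N^2+Y^2)$, so $Y\le CN$. As $\vartheta(\tau)=1$, \eqref{star} gives $\alpha(\tau)+\gamma(\tau)\le CN$. This is the claim at time $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
\textbf{Step 1: the limit process.} For $j\ge1$, let $(u^j,m^j)$ be the equilibrium on $[-j,j]$ started from the Lebesgue measure. By Lemma~\ref{lem.bounds}(i), $|Du^j|$ is bounded uniformly in $j$. Proposition~\ref{prop.key}(a) gives
\[
\DD(X^j_t,X^{j+1}_t)\le Ce^{-\omega(j-|t|)}\qquad\text{for }|t|\le j.
\]
On a fixed interval $I$, inequalities \eqref{back} and \eqref{forw} and Doob's inequality upgrade this to
\[
\E\sup_{t\in I}\bigl(\|Du^j_t-Du^{j+1}_t\|_\infty+\dd(m^j_t,m^{j+1}_t)\bigr)^2\le C_Ie^{-2\omega j}
\]
for large $j$. Hence $X^j$ converges, a.s.\ and locally uniformly in time, to a continuous adapted process $\bar X=(\bar V,\bar\mu)$, and $\bar V_t$ is a gradient. The bounds in \eqref{barX} follow from Lemma~\ref{lem.bounds}(ii). By interpolation, $\bar V$ is continuous in $C^2$.

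\textbf{Step 2: the turnpike.} Let $(u,m)$ be any solution on $[t_0,T]$ with $|Du|\le R$. Compare it with $(u^j,m^j)$ by Proposition~\ref{prop.key}(a) and let $j\to\infty$:
\begin{equation}\label{sharp}
\DD(X_t,\bar X_t)\le Ce^{-\omega(t-t_0)}\bigl(\E\,\dd(m_{t_0},\bar\mu_{t_0})^2\bigr)^{1/2}+Ce^{-\omega(T-t)}\bigl(\E\|Du_T-\bar V_T\|_\infty^2\bigr)^{1/2}.
\end{equation}
With Lemma~\ref{lem.bounds}(i), this proves \eqref{tp}.

By uniqueness, $t\mapsto X^j_{t-h}\circ\theta_h$ corresponds to the equilibrium on $[h-j,h+j]$ started from the Lebesgue measure. By \eqref{tp} it converges to $\bar X_t$. Thus $\bar X_{t-h}\circ\theta_h=\bar X_t$, and in particular $\E\,\ell(\bar X_t)=\bar\lambda$ for all $t$.

For $t\in[t_0+2,T-1]$, the function $m_t-\bar\mu_t$ is bounded in $C^2$. Comparing it with its mollification at scale $\varepsilon\le1$, we find
\[
\|m_t-\bar\mu_t\|_{C^1}\le C\varepsilon+C\varepsilon^{-d-2}\dd(m_t,\bar\mu_t).
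\]
Optimizing in $\varepsilon$ bounds the left side by $C\dd(m_t,\bar\mu_t)^{1/(d+3)}$. So \eqref{tp} implies \eqref{tpC1}, with $\omega$ divided by $d+3$.

\textbf{Step 3: the average.} Fix $t<T$ and let $X'$ correspond to an equilibrium on $[t,T]$. It is independent of $\cF_t$. Hence, for $r\in[t,T]$,
\[
\E_t\,\ell(X_r)-\bar\lambda=\E_t\bigl[\ell(X_r)-\ell(X'_r)\bigr]+\E\bigl[\ell(X'_r)-\ell(\bar X_r)\bigr].
\]
Apply \eqref{tp} on $[t,T]$ to $X$ and to $X'$. The right side has $L^2(\Omega)$ norm at most $C(e^{-\omega(r-t)}+e^{-\omega(T-r)})$, whose integral over $[t,T]$ is bounded. By \eqref{mean}, $\inte u_t-\bar\lambda(T-t)$ is therefore bounded in $L^2(\Omega)$. Since $Du_t$ is bounded, \eqref{avg} follows.
\end{proof}

\begin{rmk}
By \eqref{sharp}, a solution with $m_{t_0}=\bar\mu_{t_0}$ and $Du_T=\bar V_T$ satisfies $X=\bar X$ on $[t_0,T]$. This is the property required of the stationary process in \cite[Lemma 3.8]{CMY}. Conversely, if a process with bounded first component is of the form $(Du,m)$ on every interval, then letting $t_0\to-\infty$ and $T\to\infty$ in \eqref{sharp} shows that it equals $\bar X$. So $\bar X$ and $\bar\lambda$ are the objects of \cite{CMY}, and they do not depend on $g$.
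\end{rmk}

\section{The long-time behavior of the master equation}\label{sec.master}

The same estimate yields the limit of $U$.

\begin{thm}\label{thm.master}
There are $\chi:\T^d\times\cP\to\R$ and $C,\omega>0$, depending only on $d$ and $K$ for the constants, such that
\begin{equation}\label{cvU}
\sup_{m\in\cP}\|U(-T,\cdot,m)-\bar\lambda T-\chi(\cdot,m)\|_{C^1}\le Ce^{-\omega T}\qquad\text{for all }T\ge0.
\end{equation}
The map $\chi$ is monotone and satisfies $\|\chi(\cdot,m)\|_{C^4}\le C$ and $\|\chi(\cdot,m)-\chi(\cdot,m')\|_{C^1}\le C\dd(m,m')$.
\end{thm}

To describe the equilibria themselves, let $\bar m$ solve the McKean--Vlasov equation
\begin{equation}\label{MKV}
d\bar m_t=\bigl((1+\sigma)\Delta\bar m_t+\dive(\bar m_tD_x\chi(\cdot,\bar m_t))\bigr)dt-\sqrt{2\sigma}\,D\bar m_t\cdot dW_t,\qquad\bar m_0=m_0.
\end{equation}
Equations of this type are well posed for every path of $W$ (Remark~\ref{rem.MKV}), and we always use these pathwise versions.

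\begin{cor}\label{cor.as}
Let $(u^T,m^T)$ be the equilibrium on $[0,T]$ started from $m_0$. For each $t_1>0$ there is $C_{t_1}$ such that, a.s., for all $T\ge t_1$ and $t\in[0,t_1]$,
\begin{equation}\label{as}
\|u^T_t-\bar\lambda(T-t)-\chi(\cdot,\bar m_t)\|_{C^1}+\dd(m^T_t,\bar m_t)\le C_{t_1}e^{-\omega T}.
\end{equation}
In particular $u^T_t/T\to\bar\lambda$ a.s. Moreover, for all $t\in[0,T]$,
\[
\bigl(\E\|u^T_t-\bar\lambda(T-t)-\chi(\cdot,\bar\mu_t)\|_{C^1}^2\bigr)^{1/2}\le C\bigl(e^{-\omega t}+e^{-\omega(T-t)}\bigr).
\]
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm.master}]
Fix $m_0\in\cP$ and $T'\ge T>0$. Let $(u,m)$ and $(u',m')$ be the equilibria on $[0,T]$ and $[0,T']$ started from $m_0$. They have the same initial measure, so Proposition~\ref{prop.key}(a) gives
\begin{equation}\label{initial}
\DD(X_t,X'_t)\le Ce^{-\omega(T-t)}\qquad\text{on }[0,T].
\end{equation}
At $t=0$ this reads $\|D_xU(-T,\cdot,m_0)-D_xU(-T',\cdot,m_0)\|_\infty\le Ce^{-\omega T}$.

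It remains to compare the spatial means. Set $\Lambda(t)=\E\,\ell(X_t)-\bar\lambda$. By \eqref{mean},
\begin{equation}\label{value}
\inte U(-T,x,m_0)\,dx-\bar\lambda T=\int_0^T\Lambda(t)\,dt+\E\inte g(x,m_T)\,dx,
\end{equation}
and the same formula holds for $T'$, with $\Lambda'$ and $m'$. Put $h=T'-T$. We cut $[0,T']$ into three parts.

\emph{Initial layer.} By \eqref{initial},
\[
\int_0^{T/2}|\Lambda(t)-\Lambda'(t)|\,dt\le Ce^{-\omega T/2}.
\]

\emph{Middle part.} By \eqref{tp}, $|\Lambda'(t)|\le C(e^{-\omega t}+e^{-\omega(T'-t)})$. Hence
\[
\int_{T/2}^{T/2+h}|\Lambda'(t)|\,dt\le Ce^{-\omega T/2}.
\]

\emph{Terminal layer.} The process $t\mapsto(u,m)_{t-h}\circ\theta_h$ is a solution on $[h,T']$ with the same terminal cost $g$ as $(u',m')$. Proposition~\ref{prop.key}(b) gives $\DD(X_t\circ\theta_h,X'_{t+h})\le Ce^{-\omega t}$ for $t\in[0,T]$. Since $\theta_h$ preserves the probability,
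\[
\int_{T/2}^T|\Lambda(t)-\Lambda'(t+h)|\,dt+\Bigl|\E\inte\bigl(g(x,m_T)-g(x,m'_{T'})\bigr)dx\Bigr|\le Ce^{-\omega T/2}.
\]

Adding the three bounds, we see that the quantities \eqref{value} for $T$ and $T'$ differ by at most $Ce^{-\omega T/2}$. Thus $U(-T,\cdot,m_0)-\bar\lambda T$ is a Cauchy family in $C^1$, uniformly in $m_0$. Its limit $\chi$ satisfies \eqref{cvU}, with $\omega/2$ in place of $\omega$.

The $C^4$ bound on $\chi$ follows from Lemma~\ref{lem.bounds}(ii) and \eqref{avg}. Now take the equilibria on $[0,T]$ started from $m^1_0$ and $m^2_0$. Proposition~\ref{prop.key}(b) gives $\DD(X^1_t,X^2_t)\le Ce^{-\omega t}\dd(m^1_0,m^2_0)$. Using this at $t=0$ for the gradients, and in \eqref{value} for the means, we get
\begin{equation}\label{lipU}
\|U(-T,\cdot,m^1_0)-U(-T,\cdot,m^2_0)\|_{C^1}\le C\dd(m^1_0,m^2_0).
\end{equation}
For the same two equilibria, \eqref{energy} and (Hm) give $\phi(0)\ge\phi(T)\ge0$, which says that $U(-T,\cdot,\cdot)$ is monotone. Both properties pass to $\chi$.
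\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.as}]
The flow $m^T$ solves \eqref{MKV} with $D_xU(t-T,\cdot,\cdot)$ in place of $D_x\chi$. By \eqref{lipU} both fields are Lipschitz in $m$, uniformly in $T$. By \eqref{cvU} they differ by at most $C_{t_1}e^{-\omega T}$ on $[0,t_1]$. Remark~\ref{rem.MKV} gives the bound on $\dd(m^T_t,\bar m_t)$. Next, $u^T_t=U(t-T,\cdot,m^T_t)$, so for every $m\in\cP$
\[
\|u^T_t-\bar\lambda(T-t)-\chi(\cdot,m)\|_{C^1}\le Ce^{-\omega(T-t)}+C\dd(m^T_t,m).
\]
Taking $m=\bar m_t$ proves \eqref{as}. Taking $m=\bar\mu_t$ and using \eqref{tp} proves the last claim.
\end{proof}

\section{The ergodic master equation}\label{sec.ergodic}

We finally identify $\chi$ as the solution of
\begin{equation}\label{cell}
\lambda+\mathcal M[\chi]=f\qquad\text{in }\T^d\times\cP.
\end{equation}
The following notion is that of \cite[Definition 6.1]{CMY}, written in the fixed frame and with $\lambda$ moved into the unknown $u$.

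\begin{defn}
A pair $(\lambda,\psi)$ is a \emph{weak solution} of \eqref{cell} if:
\begin{itemize}
\item $\psi$ is monotone and $C^3$ in $x$, and $\psi$ and $D_x\psi$ are Lipschitz on $\T^d\times\cP$;
\item for all $T>0$ and $m_0\in\cP$, the solution of \eqref{mfg} on $[0,T]$ with initial measure $m_0$ and $u_T=\psi(\cdot,m_T)-\lambda T$ exists and satisfies $u_t=\psi(\cdot,m_t)-\lambda t$.
\end{itemize}
\end{defn}

There is at most one such solution of \eqref{mfg}, by Proposition~\ref{prop.key}(b) and \eqref{mean}.

\begin{thm}\label{thm.ergodic}
\textup{(i)} The pair $(\bar\lambda,\chi)$ is a weak solution of \eqref{cell}. Every weak solution has the form $(\bar\lambda,\chi+c)$ with $c\in\R$.

\textup{(ii)} Set $\bar u_t=\chi(\cdot,\bar\mu_t)$. Then $D\bar u=\bar V$, and $\bar\mu$ solves the equation in \eqref{MKV} on $\R$. There is an adapted process $\bar v\in L^2_{\rm loc}(\R;L^2(\Omega;H^3))$ such that $(\bar u,\bar\mu,\bar v)$ is stationary and $(\bar u_t-\bar\lambda t,\bar\mu_t,\bar v_t)$ satisfies \eqref{mfg} on $\R$.
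\end{thm}

\begin{proof}
(i) By \eqref{as}, the solutions $(u^T_t-\bar\lambda T,m^T_t)$ converge boundedly and locally uniformly to $(\chi(\cdot,\bar m_t)-\bar\lambda t,\bar m_t)$. This limit is therefore a solution on every interval $[0,t_1]$. With Theorem~\ref{thm.master}, it follows that $(\bar\lambda,\chi)$ is a weak solution.

Let $(\lambda,\psi)$ be another one. Compare the two solutions on $[0,T]$ started from $m_0$ that are associated with $\chi$ and $\psi$. Their gradients are bounded independently of $T$. Proposition~\ref{prop.key}(a) at $t=0$ gives
\[
\|D_x\psi(\cdot,m_0)-D_x\chi(\cdot,m_0)\|_\infty\le Ce^{-\omega T}\qquad\text{for every }T.
\]
So $\psi-\chi=c(m)$ depends only on $m$. Both flows then solve \eqref{MKV} and equal $\bar m$, and \eqref{mean} yields
\[
c(m_0)=\E\,c(\bar m_T)-(\lambda-\bar\lambda)T.
\]
Since $c$ is bounded, $\lambda=\bar\lambda$. By \eqref{sharp} on $[0,2T]$, $\E\,\dd(\bar m_T,\bar\mu_T)\to0$. Since $c$ is Lipschitz and $\bar\mu$ is stationary, we conclude that $c(m_0)=\E\,c(\bar\mu_0)$, which does not depend on $m_0$.

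(ii) Let $(u^j,m^j)$ be as in the proof of Theorem~\ref{thm.main}. By \eqref{cvU}, the solutions $(u^j_t-\bar\lambda j,m^j_t)$ converge boundedly and locally uniformly to $(\bar u_t-\bar\lambda t,\bar\mu_t)$. So this pair is a solution on every interval, and $D\bar u=\bar V$. As $\bar u$ is bounded in $C^4$, Lemma~\ref{lem.mild} provides $\bar v$ and the equations in differential form. The process $\bar v$ is uniquely determined by $\bar u$. Hence it is consistent from one interval to another and inherits the stationarity of $\bar\mu$.
\end{proof}

\appendix
\section{Estimates for linear equations}

We first relate the stochastic equations to \eqref{B} and \eqref{F}.

\begin{lem}\label{lem.mild}
Let $y$ and $k$ be as in \eqref{B}.

\textup{(i)} If, for some adapted square integrable $v$,
\begin{equation}\label{bspde}
dy=\bigl(-(1+\sigma)\Delta y-k-2\sigma\dive v\bigr)dt+\sqrt{2\sigma}\,v\cdot dW
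\end{equation}
in the sense of distributions, then \eqref{B} holds. Conversely, if \eqref{B} holds with $y$ bounded in $C^4$ and $k$ bounded in $C^3$, then \eqref{bspde} holds for a unique adapted $v$, and $\E\int_{t_0}^T\|v_t\|_{H^3}^2dt<\infty$.

\textup{(ii)} For adapted $\rho$ and $j$, the equation $d\rho=((1+\sigma)\Delta\rho+\dive j)dt-\sqrt{2\sigma}D\rho\cdot dW$ is equivalent to \eqref{F}.

\textup{(iii)} If $y$ solves \eqref{B} with source $k$, then $e^{-t}y_t$ solves \eqref{B} with source $e^{-t}(k_t+y_t)$.
\end{lem}

\begin{proof}
Fix $\kappa\in2\pi\Z^d$ and denote by a hat the Fourier coefficient at $\kappa$. The operator $P_{s,t}$ multiplies $e^{i\kappa\cdot x}$ by $\mathcal E_t/\mathcal E_s$, where
\[
\mathcal E_t=e^{-|\kappa|^2(t-t_0)+i\sqrt{2\sigma}\kappa\cdot(W_t-W_{t_0})},\qquad
d\mathcal E=\mathcal E\bigl(-(1+\sigma)|\kappa|^2dt+i\sqrt{2\sigma}\,\kappa\cdot dW\bigr).
\]
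Thus \eqref{B} holds if and only if $\mathcal E_t\hat y_t+\int_{t_0}^t\mathcal E_r\hat k_r\,dr$ is a martingale for every $\kappa$. The product rule then gives (iii). By It\^o's formula, \eqref{bspde} is equivalent to
\begin{equation}\label{mode}
d(\mathcal E\hat y)=\mathcal E\bigl(-\hat k\,dt+\sqrt{2\sigma}\,\zeta\cdot dW\bigr)\quad\text{for all }\kappa,\qquad\text{where }\zeta=\hat v+i\kappa\hat y.
\end{equation}
This proves the first half of (i). Conversely, under \eqref{B}, the martingale representation theorem gives a unique $\zeta$ satisfying the first equality in \eqref{mode}. It\^o's formula for $|\hat y_t|^2=e^{2|\kappa|^2(t-t_0)}|\mathcal E_t\hat y_t|^2$ yields
\[
2\sigma\,\E\int_{t_0}^T|\zeta|^2dt\le\E|\hat y_T|^2+\E\int_{t_0}^T\bigl(|\hat y|^2+|\hat k|^2\bigr)dt.
\]
Multiplying by $(1+|\kappa|^2)^3$ and summing shows that $\hat v=\zeta-i\kappa\hat y$ defines the required $v$.

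For (ii), test the equation with $e^{i\kappa\cdot x}$. This gives a scalar linear equation whose homogeneous solution is $\mathcal E$. Its variation of constants formula is \eqref{F} for $\xi=e^{i\kappa\cdot x}$, and trigonometric polynomials are dense in $C^1$.
\end{proof}

Next, fix a path of $W$ and a continuous vector field $b$ with $|b|\le R$. For $\xi\in C^1$ and continuous $h$, consider
\begin{equation}\label{L}
z_s=P_{s,t}\xi+\int_s^tP_{s,r}(h_r-b_r\cdot Dz_r)\,dr,\qquad s\le t.
\end{equation}
By \eqref{heat} and Picard iteration, it has a unique solution that is continuous with values in $C^1$. After the translation $x\mapsto x+\sqrt{2\sigma}W_s$, \eqref{L} is Duhamel's formula for the ordinary parabolic equation $-\partial_sz-\Delta z+b\cdot Dz=h$. Hence
\begin{equation}\label{duh}
z_s=Q_{s,t}\xi+\int_s^tQ_{s,r}h_r\,dr,
\end{equation}
where the \emph{propagator} $Q_{s,t}$ preserves positivity and constants, and $Q_{s,r}Q_{r,t}=Q_{s,t}$.

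We use two classical facts. The first is Aronson's estimate \cite[Theorem 7]{Ar}: at time distance $1$, the fundamental solution of this equation in $\R^d$ lies between $C^{-1}e^{-C|x-y|^2}$ and $Ce^{-|x-y|^2/C}$, with $C=C(d,R)$. Summing over $\Z^d$, we find $c=c(d,R)\in(0,1)$ such that
\begin{equation}\label{aronson}
c\inte\xi\le Q_{s,s+1}\xi\le c^{-1}\inte\xi\qquad\text{for all }\xi\ge0.
\end{equation}
The second is the singular Gronwall lemma \cite[Lemma 7.1.1]{He}. Let $a\in\{0,\frac12\}$ and let $\varphi\ge0$ be bounded with $\varphi(s)\le A(t-s)^{-a}+C\int_s^t(r-s)^{-1/2}\varphi(r)\,dr$ on a bounded interval. Then $\varphi(s)\le C'A(t-s)^{-a}$, where $C'$ depends only on $C$ and on the length of the interval.

\begin{lem}\label{lem.Q}
There are $C,\nu>0$, depending only on $d$ and $R$, such that
\[
\|DQ_{s,t}\xi\|_\infty\le Ce^{-\nu(t-s)}\|D\xi\|_\infty\qquad\text{for all }s\le t.
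\]
\end{lem}

\begin{proof}
For $t-s\le1$, \eqref{L}, \eqref{heat} and the singular Gronwall lemma give
\[
\|DQ_{s,t}\xi\|_\infty\le C\min\bigl\{\|D\xi\|_\infty,\ (t-s)^{-1/2}\osc\xi\bigr\}.
\]
By \eqref{aronson}, the operator $\xi\mapsto Q_{s,s+1}\xi-c\inte\xi$ is positive and maps $1$ to $1-c$. Hence $\osc Q_{s,s+1}\xi\le(1-c)\osc\xi$. With $e^{-\nu}=1-c$, we obtain for $t-s\ge1$
\[
\|DQ_{s,t}\xi\|_\infty\le C\osc Q_{s+1,t}\xi\le Ce^{-\nu(t-s)}\osc\xi\le Ce^{-\nu(t-s)}\|D\xi\|_\infty.\qedhere
\]
\end{proof}

The last lemma contains the duality formulas. In (ii), $b$ and $h$ are adapted, continuous and bounded.

\begin{lem}\label{lem.dual}
\textup{(i)} If $z$ solves \eqref{L} and $\rho$ solves \eqref{F} with flux $b\rho+J$, then
\begin{equation}\label{dual}
\la z_s,\rho_s\ra-\la z_t,\rho_t\ra=\int_s^t\bigl(\la h_r,\rho_r\ra+\la Dz_r,J_r\ra\bigr)dr.
\end{equation}
\textup{(ii)} If $w$ solves \eqref{B} with source $h-b\cdot Dw$, then
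\begin{equation}\label{rep}
w_s=\E_s\Bigl[Q_{s,t}w_t+\int_s^tQ_{s,r}h_r\,dr\Bigr].
\end{equation}
If moreover $\rho$ and $J$ are as in \textup{(i)}, adapted and of bounded mass, then
\begin{equation}\label{LL}
\E\la w_s,\rho_s\ra-\E\la w_t,\rho_t\ra=\E\int_s^t\bigl(\la h_r,\rho_r\ra+\la Dw_r,J_r\ra\bigr)dr.
\end{equation}
\end{lem}

\begin{proof}
(i) Write $k=h-b\cdot Dz$ and $j=b\rho+J$. By \eqref{heat}, \eqref{F} extends to continuous test functions. Pair \eqref{L} with $\rho_s$ and apply \eqref{F} to each term:
\[
\la z_s,\rho_s\ra=\la z_t,\rho_t\ra+\int_s^t\la k_r,\rho_r\ra\,dr+\int_s^t\Bigl\la DP_{q,t}z_t+\int_q^tDP_{q,r}k_r\,dr,\ j_q\Bigr\ra dq.
\]
Here Fubini's theorem applies because $(r-q)^{-1/2}$ is integrable. The last integrand is $\la Dz_q,j_q\ra$, and the terms containing $b$ cancel.

(ii) Let $z$ solve \eqref{L}, path by path, with $\xi=w_t$, and put $y_r=w_r-\E_rz_r$. Since $P_{s,r}$ and $b_r$ are $\cF_r$-measurable, the tower property gives
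\[
y_s=-\int_s^t\E_s\bigl[P_{s,r}(b_r\cdot Dy_r)\bigr]dr.
\]
Hence $\E\|Dy_s\|_\infty\le C\int_s^t(r-s)^{-1/2}\,\E\|Dy_r\|_\infty\,dr$. It follows that $Dy=0$, and then $y=0$. By \eqref{duh}, this is \eqref{rep}. Now take expectations in \eqref{dual}. Since $\rho_r$ and $J_r$ are $\cF_r$-measurable, $z_r$ can be replaced by $\E_rz_r=w_r$, which gives \eqref{LL}.
\end{proof}

\begin{rmk}\label{rem.MKV}
Let $m^1$ and $m^2$ be continuous paths in $\cP$ solving \eqref{F} with fluxes $b^1m^1$ and $b^2m^2$, where the $b^i$ are continuous and $|b^i|\le R$. Put $b=\frac12(b^1+b^2)$ and $m^*=\frac12(m^1+m^2)$. Then $\rho=m^1-m^2$ has flux $b\rho+(b^1-b^2)m^*$. Apply \eqref{dual} with $z_r=Q_{r,t}\xi$, use Lemma~\ref{lem.Q}, and take the supremum over $\|D\xi\|_\infty\le1$:
\begin{equation}\label{d1}
\dd(m^1_t,m^2_t)\le Ce^{-\nu(t-s)}\dd(m^1_s,m^2_s)+C\int_s^te^{-\nu(t-r)}\la|b^1_r-b^2_r|,m^*_r\ra\,dr.
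\end{equation}
For a given drift, the linear forward equation is solved by $m_t=Q_{0,t}^*m_0$. Now let $\mathcal V(t,x,m)$ be bounded, continuous and Lipschitz in $m$. By \eqref{d1} and Picard iteration, \eqref{F} with flux $m_t\mathcal V(t,\cdot,m_t)$ and a given initial measure has a unique solution for every path of $W$, and this solution is adapted. By \eqref{d1} and Gronwall's lemma, two such fields that differ by at most $\varepsilon$ on $[0,t_1]$ give solutions that differ by at most $C_{t_1}\varepsilon$ in $\dd$ on that interval.
\end{rmk}

\end{document}
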